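# Convergence of Median Polish in Tables of Any Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

Median polish is Tukey's procedure for fitting an additive model to a table: subtract from each row its median, then from each column its median, and repeat. It has been in use for half a century, but the convergence results known to us do not cover the usual median, which averages the two middle entries of a line of even length. *Does median polish always converge?* We show that it does, for any real data, any number of factors, missing or repeated observations, and any order of the steps. The proof adapts a potential function introduced for bargaining in exchange networks.

For an $m\times n$ table with range $W$, we also show that all medians are $O(mnW/t)$ after $t$ sweeps. The dependence on $t$ is optimal, and for square tables the dependence on the size is optimal up to logarithmic factors.

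## 1 Introduction

A basic task in data analysis is to write a table as a sum of row effects, column effects and residuals. With means this takes one pass, but a single wild entry can spoil the fit. Tukey [12] proposed using medians. Since centering the columns disturbs the medians of the rows, the two operations must then be repeated. The resulting procedure, *median polish*, is a standard tool of exploratory data analysis. It is used to remove trends from spatial data [3], and it is the summarization step of the RMA method for gene expression arrays [7].

Each step minimizes the sum of the absolute residuals over one effect, so this sum never increases. If every line has odd length, the sum drops by at least the size of the step, and convergence follows at once. On a line of even length, however, the sum is flat between the two middle entries. The procedure moves to the midpoint of this interval, and it can make a large move while the sum stays the same.

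This difficulty is real. Start from the $2\times2$ identity matrix, and use the upper middle entry for rows and the lower one for columns. Every step is an exact minimization, yet the table cycles:

$$\begin{pmatrix}1&0\\0&1\end{pmatrix}\to\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\to\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$

Siegel [11] proved that the procedure stops on rational data if the lower middle entry is used throughout. With the usual median it need not stop, even on integer data.[^1] This leaves the question of whether it converges. *Our main result is that median polish always converges to a table in which every line has median zero.*

The idea comes from Azar, Birnbaum, Celis, Devanur and Peres [1], who proved convergence of edge-balancing dynamics in exchange networks. They sort the slacks of an allocation and give the $i$-th smallest the weight $2^{-i}$. A balancing step improves the smallest slack that it changes, and this gain outweighs all losses at later ranks. We take the slacks to be the absolute residuals. Precisely where their sum is flat, a polishing step increases the smallest slack that it changes. A combination of the two potentials therefore bounds the total movement.

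As in [1], this bound is exponential. We show that this is unavoidable with three factors. With two factors we obtain a nearly optimal rate. We trace a large step backwards in time by a random exploration, and let the distribution of the exploration determine the weights on the sorted slacks.

**Other Related Work**

The closest earlier results are those of Siegel [11], Kemperman [8] and Fink [4]. Siegel also showed that the number of iterations is unbounded on tables of bounded size. Kemperman proved convergence of the analogous $\ell_p$ procedure for $p>1$, and studied when a polished table minimizes the $\ell_1$ norm. In general it does not, and Fink gave a modified algorithm that reaches a minimizer. We know of no earlier convergence proof or rate for the usual median on general tables, even complete two-way ones.

Sorted sums with geometric weights were also used by Hendrickx and Tsitsiklis [6] for consensus systems, and by Voráček and Werner [13] for coordinate descent on a maximum of affine functions. Polishing steps that change no signs have the same form as matrix balancing in the maximum norm, a variant of which was analyzed by Schulman and Sinclair [10]. Our exploration is a randomized relative of the one in [1]. Its coin tosses are in the spirit of random-turn games [9], which Celis, Devanur and Peres [2] applied to bargaining.

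**Future Directions**

An $n\times n$ table needs $O(n^2W/\varepsilon)$ sweeps to bring all medians below $\varepsilon$. Our lower bounds are $\Omega(nW/\varepsilon)$ in general and $\Omega(n^2/\log^2 n)$ for constant $W/\varepsilon$. We do not know whether the full product is attained. Our exponential example for three factors has missing and repeated observations, so the rate for complete three-way tables is also open.

[^1]: Take a $3\times3$ table with the diagonal missing, one entry $1$ and five entries $0$. The six cells form a cycle whose alternating sum is invariant. A polished table therefore has entries $\pm1/6$, while every iterate is dyadic.

## 2 The Polishing Dynamics

A *layout* is a set of $N$ *cells* together with a finite family of nonempty subsets, called *lines*. It is *two-way* if the lines fall into two classes, rows and columns, and each cell lies in exactly one line of each class. A row and a column may share any number of cells. If they always share exactly one, the layout is a *complete table*. *Three-way* layouts are defined likewise with three classes.

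Let $\mathbf r\in\mathbb R^N$ be a vector of residuals, and let $z_1\le\dots\le z_b$ be its entries on a line. The *middle entries* are $\alpha=z_{\lceil b/2\rceil}$ and $\beta=z_{\lfloor b/2\rfloor+1}$. The *median* and the *gap* of the line are

$$d=\frac{\alpha+\beta}{2},\qquad g=\frac{\beta-\alpha}{2}.$$

We call $\mathbf r$ *polished* if every line has median zero.

---

**Median Polish**

Let $\mathbf r$ be the data $\mathbf y$, and let the effect $x_v$ of every line $v$ be $0$.
Repeat:

1. Choose a line $v$, and let $d$ be its median.
2. Set $r_e\leftarrow r_e-d$ for all $e\in v$, and set $x_v\leftarrow x_v+d$.

---

**Theorem 1.** *For every layout, all real data $\mathbf y$ and every sequence of lines, the steps $d_1,d_2,\dots$ satisfy*

$$\sum_t|d_t|\le2^{N+1}\|\mathbf y\|_1 .$$

*Hence the effects and residuals converge. If every line is chosen infinitely often, the limit is polished.*

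This is proved in Section 3. Appendix B extends it to other conventions for the median, and to the version in which the effects are polished too.

In the standard order, a *sweep* polishes the classes one after another. For a two-way layout, *half-sweep* $t$ polishes all rows if $t$ is odd and all columns if $t$ is even. Let $\mathbf r^t$ be the residuals after it, and let $\rho_t$ be its largest step in absolute value. For $t\ge1$, the largest absolute median of $\mathbf r^t$ is then $\rho_{t+1}$.

**Theorem 2.** *Consider a two-way layout whose smaller class has $k$ lines. Let $L=\|\mathbf r^1\|_1$ and $G=\sup_{t\ge1}\|\mathbf r^t\|_\infty$, so that $G\le L\le\|\mathbf y\|_1$. For an absolute constant $C$ and all $t\ge1$,*

$$\rho_{t+1}\le C\,\frac{L+k^2G}{t}.$$

*For a complete $m\times n$ table whose entries lie in an interval of length $W$, this is $O(mnW/t)$.*

This is proved in Section 4. The following lower bounds are proved in Appendix A.

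**Theorem 3.**

1. *For all $n\ge2$ and $q\ge1$, there is a complete square table of order $2n+1$, with entries in $[-1,1]$, such that $\rho_t=1/(5q)$ for all $t\le2nq$.*
2. *For infinitely many $n$, there is such a table with $\rho_t=1/5$ for $\Omega(n^2/\log^2n)$ half-sweeps.*
3. *For infinitely many $N$, there is a three-way layout with $N$ cells and entries of size $O(N)$ in which $2^{\Omega(N)}$ sweeps contain a step of size $1/5$.*

## 3 Convergence

The *paid part* of a step is $p=\max\{|d|-g,0\}$, the distance from $0$ to $[\alpha,\beta]$.

**Fact 4.** *A step decreases $\|\mathbf r\|_1$ by at least $p$. Afterwards, every residual on the line has absolute value at least $g$.*

*Proof.* The function $\tau\mapsto\sum_i|z_i-\tau|$ has slope at most $-1$ to the left of $\alpha$, is constant on $[\alpha,\beta]$, and has slope at least $1$ to the right of $\beta$. This gives the first claim. For the second, the new middle entries are $-g$ and $g$, and no entry lies strictly between them. □

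*Proof of Theorem 1.* Call the numbers $|r_e|$ the *slacks*, and sort them as $s_1\le\dots\le s_N$. Define

$$\Psi(\mathbf r)=\sum_{i=1}^N2^{-i}s_i,\qquad\Phi(\mathbf r)=2\|\mathbf r\|_1-\Psi(\mathbf r).$$

Then $0\le\Phi(\mathbf r)\le2\|\mathbf r\|_1$. We claim that each step decreases $\Phi$ by at least $2^{-N}|d|$.

By symmetry, assume $d\ge0$, so that $p=\max\{\alpha,0\}$. Perform the step continuously, subtracting $\tau$ from the line as $\tau$ runs from $0$ to $d$. Outside finitely many values of $\tau$, the slacks are locally affine with slopes in $\{-1,0,1\}$, and are sorted by a locally constant permutation. In particular $d\Psi/d\tau\ge-1$, so $\Psi$ loses at most $p$ on $[0,p]$.

Now let $p<\tau<d$. A cell whose residual was $\alpha$ has slack $\tau-\alpha$, which grows at rate $1$. Let $i$ be its rank. A shrinking slack belongs to a cell whose residual was at least $\beta$, so it is at least $\beta-\tau$. Since $\tau$ is below the midpoint, $\beta-\tau>\tau-\alpha$. Thus every shrinking slack has rank greater than $i$, and

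$$\frac{d\Psi}{d\tau}\ge2^{-i}-\sum_{j=i+1}^N2^{-j}=2^{-N}.$$

Together with Fact 4, this shows that $\Phi$ decreases by at least

$$2p-p+2^{-N}(d-p)\ge2^{-N}d,$$

as claimed. Summing over the steps gives the stated bound, so the effects and residuals are Cauchy sequences. A line chosen infinitely often has median zero along a subsequence. The median is continuous, so it is zero in the limit. □

## 4 The Rate for Two-Way Layouts

Let $V_t$ be the class polished in half-sweep $t$. For $v\in V_t$, write $d_t(v)$, $g_t(v)$ and $p_t(v)$ for its step, gap and paid part. Put $\ell_t=\|\mathbf r^{t-1}\|_1-\|\mathbf r^t\|_1$. By Fact 4,

$$\ell_t\ge p_t(v)\quad\text{for all }v\in V_t,\qquad\sum_{t\ge2}\ell_t\le L.$$

For $t\ge2$, all steps and gaps have size at most $G$.

A positive row step tends to cause negative column steps. We therefore fix one of the two alternating sign sequences $\sigma_t=\pm(-1)^t$ and write $D_t(v)=\sigma_td_t(v)$. The next lemma attributes each step to two steps of the preceding half-sweep.

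**Lemma 5.** *Let $t\ge3$ and $v\in V_t$. There are lines $u_+,u_-\in V_{t-1}$, possibly equal, and numbers $a_+,a_-\ge0$ such that*

$$D_{t-1}(u_+)+D_{t-1}(u_-)=2D_t(v)+a_++a_-,\tag{1}$$

$$g_{t-1}(u_\pm)\le|g_t(v)\pm D_t(v)|+a_\pm.\tag{2}$$

*Proof.* For $e\in v$, let $u(e)$ be the other line through $e$. Put $z_e=\sigma_tr_e^{t-2}$ and $z'_e=\sigma_tr_e^{t-1}$, so that $z'_e-z_e=D_{t-1}(u(e))$. The middle entries of $z$ sum to zero, since $v$ was polished in half-sweep $t-2$. The middle entries of $z'$ are $D_t(v)\pm g_t(v)$.

Let $z_{(j)}$ and $z'_{(j)}$ denote the $j$-th smallest entries. At least $j$ cells have $z_e\le z_{(j)}$, and at least $|v|-j+1$ have $z'_e\ge z'_{(j)}$. Some cell $e$ has both properties. For this cell set

$$a=(z'_e-z'_{(j)})+(z_{(j)}-z_e),$$

a sum of two non-negative terms. Then $D_{t-1}(u(e))=z'_{(j)}-z_{(j)}+a$. By Fact 4,

$$g_{t-1}(u(e))\le|z'_e|\le|z'_{(j)}|+a.$$

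Apply this to the upper and lower middle ranks to obtain $(u_+,a_+)$ and $(u_-,a_-)$. □

Choosing $v$ and $\sigma$ so that $D_t(v)=\rho_t$, we see from (1) that $\rho_2\ge\rho_3\ge\cdots$.

Fix a choice of $u_\pm$ and $a_\pm$ for each $\sigma$, $t$ and $v$. We follow these choices backwards in time.

---

**Exploration Algorithm**

Start at a line $v_t\in V_t$, and choose $\sigma$ so that $D_t(v_t)\ge0$.
For $j=t,t-1,\dots,3$:

1. Toss a fair coin $\xi_j\in\{+1,-1\}$.
2. With Lemma 5 applied to $v_j$, set $v_{j-1}=u_{\xi_j}$ and $a_j=a_{\xi_j}$.

---

Abbreviate $D_j=D_j(v_j)$ and $g_j=g_j(v_j)$, and let $A_j=a_t+\dots+a_{j+1}$. By (1) and (2),

$$\mathbb E[D_j-A_j]=D_t,\qquad g_{j-1}\le|g_j+\xi_jD_j|+a_j.\tag{3}$$

Informally, as long as $\rho$ hardly changes, the gap along the exploration is dominated by a reflected random walk. Each reflection at zero is a paid step.

To make this precise, let $K\ge1$ and set

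$$\Lambda=\min\{32k,K\},\qquad\eta=c/\Lambda,$$

where $c\in(0,1/8]$ is an absolute constant chosen below. An interval of integers $I=[S,T]$ with $S\ge2$ is *steady at speed $M>0$* if, for all $t\in I$ and $v\in V_t$,

$$(1-\eta)M\le\rho_t\le M\qquad\text{and}\qquad g_t(v)\le KM.$$

A half-sweep $t\in I$ is *low* if some $v\in V_t$ has $|d_t(v)|\ge(1-2\eta)M$ and $g_t(v)\le\Lambda M$. Write $\ell(I)=\sum_{t\in I}\ell_t$. We count the low half-sweeps in two ways.

**Proposition 6.** *A steady interval contains at least $|I|/4-2\Lambda K$ low half-sweeps.*

**Proposition 7.** *If $c$ is small enough, a steady interval contains $O(\Lambda^2+\ell(I)/M)$ low half-sweeps.*

*Proof of Theorem 2.* Since $\Lambda\le K$, the propositions give $|I|=O(\Lambda K+\ell(I)/M)$ for every steady interval.

Fix $M_0>0$ and let $J=\{t\ge2:M_0/2<\rho_t\le M_0\}$. This is an interval by monotonicity, and it is finite by Theorem 1. If it is nonempty, then $K=2G/M_0\ge1$. Cut $J$ wherever $\rho_t$ passes one of the values $(1-\eta)^iM_0$. This gives $O(\Lambda)$ steady intervals, each with speed at least $M_0/2$. Hence

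$$|J|=O\!\left(\Lambda^2K+\frac L{M_0}\right)=O\!\left(\frac{k^2G+L}{M_0}\right).$$

Summing over $M_0=2\varepsilon,4\varepsilon,\dots$ shows that $\rho_t>\varepsilon$ for only $O((L+k^2G)/\varepsilon)$ values $t\ge2$. By monotonicity, this is the first assertion.

For a complete table, $k^2\le mn$ and $L\le mnW$. After the rows are polished, the effect of row $i$ is the median over the columns $j$ of $y_{ij}-x_j$. The median is $1$-Lipschitz in the maximum norm, so any two row effects differ by at most $W$. The same holds for column effects. Thus two residuals on one line differ by at most $2W$. After any half-sweep each cell lies on a line of median zero, so $G\le2W$. □

In the two remaining proofs we rescale so that $M=1$. Then $|D_j|\le1$ on $I$. If an exploration starts in $I$ with $D_t\ge1-\gamma$, then (3) gives, for all $j\in[S,t]$,

$$\mathbb E[1-D_j]\le\gamma\qquad\text{and}\qquad\mathbb E A_j\le\gamma.\tag{4}$$

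### Low Half-Sweeps are Frequent

*Proof of Proposition 6.* If $\Lambda=K$, every half-sweep of $I$ is low. Assume that $\Lambda=32k$.

Let $\varphi(x)=\sqrt{x^2+\Lambda^2}$. This function is even, $1$-Lipschitz and increasing on $[0,\infty)$, and $\varphi''\le1/\Lambda$. By (3),

$$\varphi(g_{t-1})\le\varphi(g_t)+\xi_tD_t\varphi'(g_t)+\frac1{2\Lambda}+a_t.\tag{5}$$

Run two independent explorations from a line of $V_T$ whose step has size $\rho_T$. Let $g_t$ and $\tilde g_t$ be their gaps, and let $\pi_t$ be their common distribution on $V_t$. Define

$$Q_t=\mathbb E\min\{\varphi(g_t),\varphi(\tilde g_t)\}.$$

This is the analogue of $\Psi$. If the lines are sorted by gap and $P_i$ is the probability of having rank at least $i$, then the $i$-th line has weight $P_i^2-P_{i+1}^2$. The weight per unit of probability decreases with the rank.

Apply (5) to both explorations, and condition on their positions at time $t$. By concavity of the minimum, the two coin terms do not increase its expectation. If both positions equal $v$, they decrease it by $\frac12|D_t(v)|\varphi'(g_t(v))$, because the minimum of two independent fair signs has mean $-1/2$. Therefore

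$$Q_{t-1}\le Q_t-\frac12\sum_{v\in V_t}\pi_t(v)^2|D_t(v)|\varphi'(g_t(v))+\frac1{2\Lambda}+2\,\mathbb Ea_t.\tag{6}$$

Suppose that $|V_t|=k$ and $t$ is not low. By (4) and Markov's inequality, the lines with $D_t(v)\ge1-2\eta\ge3/4$ have total probability at least $1/2$. Each has gap greater than $\Lambda$, and so has $\varphi'(g_t(v))\ge2/3$. By Cauchy–Schwarz, their squared probabilities sum to at least $1/(4k)$. The term subtracted in (6) is then at least $1/(16k)=2/\Lambda$.

Let $b$ be the number of such $t$ in $(S,T]$. Sum (6) over $(S,T]$, using $Q_T-Q_S\le K$ and (4). We obtain

$$\frac{2b}\Lambda\le K+\frac{|I|}{2\Lambda}+2\eta,$$

so $b\le\Lambda K+|I|/4$. At least $|I|/2-1$ half-sweeps in $(S,T]$ have $|V_t|=k$, and all but $b$ of them are low. Since $\Lambda K\ge1$, the proposition follows. □

### Low Half-Sweeps are Paid For

We need to know that the walk can be near zero at a prescribed time. For this we use a standard Fourier device. Fix $R$ large enough that

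$$h(y)=\left(1-\frac{y^2}{R^2}\right)\left(\frac{\sin(y/4)}{y/4}\right)^4$$

has positive integral. Then $h\le\mathbf 1_{[-R,R]}$. Also, $h$ is integrable and its Fourier transform is supported in $[-1,1]$. Thus $h(y)=\int_{-1}^1w(\theta)e^{i\theta y}\,d\theta$ for a real, even, continuous $w$ with $w(0)>0$.

On $[-1,1]$ we have $0<\cos\theta\le1-\theta^2/3$. Substituting $\theta=u/\sqrt\nu$ and using dominated convergence gives

$$\sqrt\nu\int_{-1}^1w(\theta)e^{i\theta y}\cos^\nu\theta\,d\theta=w(0)\sqrt{2\pi}\,e^{-y^2/(2\nu)}+o(1)$$

as $\nu\to\infty$, uniformly in $y$. Since $\sqrt{2\pi/e}>1$, there is an integer $\nu_0\ge1$ such that

$$\int_{-1}^1w(\theta)e^{i\theta y}\cos^\nu\theta\,d\theta\ge\frac{w(0)}{\sqrt\nu}\qquad\text{for }\nu\ge\nu_0,\ |y|\le\sqrt\nu.\tag{7}$$

*Proof of Proposition 7.* Let $\nu=\nu_0\lceil\Lambda\rceil^2$ and $B=\lceil4(R+2)\rceil$. We claim that if $t$ is low and $t-\nu-B\ge S$, then

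$$\ell_j\ge1/4\quad\text{for some }j\in(t-\nu-B,\;t-\nu].\tag{8}$$

Each $j$ serves at most $B$ values of $t$. The claim therefore bounds the number of low half-sweeps by $\nu+B+4B\ell(I)$, as required.

To prove it, explore from a line which shows that $t$ is low. Then $g_t\le\Lambda\le\sqrt\nu$, and (4) holds with $\gamma=2\eta$. Define

$$Y_t=g_t,\qquad Y_{j-1}=Y_j+\operatorname{sgn}(Y_j)\,\xi_jD_j,$$

where $\operatorname{sgn}(0)=1$. We first show by downward induction that

$$g_j\le|Y_j|+1+A_j.\tag{9}$$

If $g_j+\xi_jD_j\ge0$, this quantity is at most $|Y_j|+\xi_jD_j+1+A_j\le|Y_{j-1}|+1+A_j$. If it is negative, its absolute value is at most $1$. In both cases (3) gives (9) for $j-1$.

Next we compare $Y$ with a simple random walk one step at a time, as in Lindeberg's method. Let $\chi_j(\theta)=\mathbb Ee^{i\theta Y_j}$. Then $\chi_{j-1}(\theta)=\mathbb E[e^{i\theta Y_j}\cos(\theta D_j)]$. Since $|\cos(\theta D_j)-\cos\theta|\le\theta^2(1-D_j)$, (4) gives

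$$|\chi_{j-1}(\theta)-\chi_j(\theta)\cos\theta|\le2\eta\theta^2.$$

For $0<|\theta|\le1$, summing a geometric series yields

$$|\chi_{t-\nu}(\theta)-e^{i\theta g_t}\cos^\nu\theta|\le\frac{2\eta\theta^2}{1-\cos\theta}\le6\eta.$$

Integrating against $w$ and using (7), we get

$$\Pr[\,|Y_{t-\nu}|\le R\,]\ge\mathbb Eh(Y_{t-\nu})\ge\frac{w(0)}{\sqrt\nu}-6\eta\|w\|_1.$$

Consider the event that all of the following hold:

- $|Y_{t-\nu}|\le R$;
- $\xi_j=-1$ and $D_j\ge3/4$ for all $j\in(t-\nu-B,\,t-\nu]$;
- $A_{t-\nu-B}\le1$.

These $B$ coins are independent of $Y_{t-\nu}$. By (4) and Markov's inequality, the event has probability at least

$$2^{-B}\left(\frac{w(0)}{\sqrt\nu}-6\eta\|w\|_1\right)-8B\eta-2\eta.$$

Since $\sqrt\nu\le2\sqrt{\nu_0}\,\Lambda$ and $\eta=c/\Lambda$, this is positive for a small enough absolute constant $c$.

Fix an outcome in this event, and suppose that (8) fails. For each of the $B$ values of $j$ we then have $p_j(v_j)<1/4$, and so

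$$g_{j-1}\le|g_j-D_j|+a_j=g_j-D_j+2p_j(v_j)+a_j<g_j-\tfrac14+a_j.$$

Together with (9), this gives

$$g_{t-\nu-B}<R+1+A_{t-\nu-B}-B/4\le0.$$

Gaps are non-negative, so this is a contradiction. □

## A Proof of Theorem 3

We first show how a complete table can simulate order statistics on a subset of its cells.

**Lemma 8.** *Let $H$ be a set of cells in an $n\times n$ array, with entries in $[-1/5,1/5]$. For each line $v$, fix a rank $1\le j(v)\le|v\cap H|$. These entries extend to a complete table of order $2n+1$, with entries in $[-1,1]$, that has the following property. The new lines never move, and while all effects lie in $[-1/5,1/5]$, the median of an original line $v$ is the $j(v)$-th smallest residual on $v\cap H$.*

*Proof.* Fill the rest of the array with $+1$. Add $n+1$ rows and $n+1$ columns that meet in a block of zeros. A majority of each new line lies in this block, so the new lines never move. Give each original line $v$ exactly $n+1-j(v)$ new entries $-1$ and $j(v)$ new entries $+1$.

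Under the bound on the effects, the residuals on $H$ lie in $[-3/5,3/5]$. Cells that started at $+1$ are at least $3/5$, and cells that started at $-1$ are at most $-4/5$. The entry of rank $n+1$ is therefore the one claimed. □

*Proof of part 1.* Let $H$ be a cycle of $2n$ cells through all rows and columns. Take $j=2$ for rows and $j=1$ for columns. Put $\delta=1/(5q)$ in one cell of $H$ and $0$ in the others.

A row with residuals $(\delta,0)$ on $H$ turns them into $(0,-\delta)$. The next column turns $(-\delta,0)$ into $(0,\delta)$. Thus the nonzero residual travels around the cycle, and each half-sweep makes one step of size $\delta$. Each line moves once in $2n$ half-sweeps, so Lemma 8 applies to the first $2nq$ of them. □

*Proof of part 2.* In synchronous majority dynamics, every vertex of a graph adopts the majority opinion of its neighbors and keeps its own in a tie. Frischknecht, Keller and Wattenhofer [5] construct simple graphs on $n$ vertices, with initial opinions $o(0)\in\{0,1\}^n$, that need $\Omega(n^2/\log^2n)$ rounds to reach an orbit of period at most two.

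Let $H$ consist of the pairs $(i,j)$ of adjacent vertices, together with $(i,i)$ for each vertex of even degree. Every line meets $H$ in an odd number of cells, and we choose the middle rank. Set $y_{ij}=o_j(0)/5$ on $H$.

Define the state of row $i$ to be five times its effect, and the state of column $j$ to be $o_j(0)$ minus five times its effect. A residual on $H$ is one fifth of the column state minus the row state. Polishing a line thus replaces its state by the majority of the states it meets in $H$. All states stay in $\{0,1\}$, so Lemma 8 always applies. By induction, the class polished in half-sweep $t$ then holds $o(t)$. Hence $\rho_t=\frac15\|o(t)-o(t-2)\|_\infty$ for $t\ge2$. □

*Proof of part 3.* Let $F_i=0$ for $i<0$, $F_0=1$, and $F_i=F_{i-1}+F_{i-5}$ for $i\ge1$. Fix a large integer $b$, and put $q=F_b\ge2^{\lfloor b/5\rfloor}$ and $\delta=1/(5q)$.

Apply Lemma 8 to the full $2\times2$ array with $\delta$ on the diagonal and $0$ elsewhere, taking $j=2$ for rows and $j=1$ for columns. In each of the first $q$ sweeps, both original rows move by $\delta$ and both original columns by $-\delta$. Let $v_0$ be one of these rows. Number the three classes $0,1,2$, with the rows in class $0$ and the columns in class $1$.

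For $1\le i\le b$, add a line $v_i$ of class $i\bmod3$ and a pair of cells with entries $\pm(2i+2)$. Both cells of the pair lie in $v_i$, in $v_{i-1}$ and, if $i\ge5$, in $v_{i-5}$. These lines belong to different classes.

Finally, add one spare line to each class, containing all cells that still lack a line of that class. Add $2b+26$ zero cells that lie in all three spare lines. These form a majority in each spare line, so the spare lines never move. The layout is now three-way, with $N=4b+51$.

Let $c_i$ be the mean residual of the $i$-th pair. During the first $q$ sweeps, as long as all $|c_i|\le1/5$, the pairs are nested. The first pair then does not affect the median of $v_0$, and the median of $v_i$ is $c_i$ for $i\ge1$.

Polishing $v_i$ resets $c_i$ to zero. Before $v_i$ is next polished, one step of $v_{i-1}$ is subtracted from $c_i$, and so is one step of $v_{i-5}$ if that line exists. By induction on time, $(-1)^ic_i\in[0,\delta F_i]$ throughout these sweeps, so the condition $|c_i|\le1/5$ is maintained. By induction on $i$, the step of $v_i$ equals $(-1)^i\delta F_i$ in sweeps $i+1,\dots,q$. In particular, $v_b$ makes a step of size $1/5$ in $q-b=2^{\Omega(N)}$ sweeps. □

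## B Other Versions of Median Polish

**Proposition 9.** *Fix $\lambda\in[0,1]$, and use $(1-\lambda)\alpha+\lambda\beta$ as the median on every line. For all real data and every order, the steps are absolutely summable.*

*Proof.* Let $p$ again be the distance from $0$ to $[\alpha,\beta]$. Each step still decreases $\|\mathbf r\|_1$ by at least $p$.

Suppose $0<\lambda<1$, and let $\mu=\min\{\lambda,1-\lambda\}$. Define the slack of a residual $z$ to be $\max\{\lambda z,-(1-\lambda)z\}$, and use the weights $\omega^i$ with $\omega=\mu/4$. The two middle slacks become equal exactly at the end of the step. As in Section 3, during the unpaid part some growing slack, of rank $i$ say, is smaller than every shrinking slack. So $\Psi$ grows at rate at least

$$\mu\omega^i-\frac{\omega^{i+1}}{1-\omega}\ge\frac{\mu\omega^N}2.$$

During the paid part, $\Psi$ loses at most $p$. Hence $2\|\mathbf r\|_1-\Psi\ge0$ decreases by at least $\mu\omega^N|d|/2$.

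If $\lambda=0$, every positive step equals its paid part, so the positive steps are summable. Let $v_t$ be the line chosen at step $t$. The partial sums of $\sum_t|v_t|d_t$ equal $\sum_e(y_e-r_e)$, which is bounded. So the negative steps are summable too. The case $\lambda=1$ is symmetric. □

In Tukey's bordered form of the procedure, the medians removed from a table are added to a margin of one lower dimension, and the margins are polished as well. This version also converges. The potential $\Phi$ is $3$-Lipschitz in the $\ell_1$ norm. So if a layout receives outside additions of total $\ell_1$ size $P$, the proof of Theorem 1 gives

$$\sum_t|d_t|\le2^N\big(2\|\mathbf y\|_1+3P\big).$$

The body of the table receives nothing, and each margin receives only steps made in higher dimensions. By downward induction on the dimension, all steps are summable, and the whole bordered table converges.
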